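\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Optimal bounds for the non-projective part of unit groups of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

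\begin{abstract}
For every finite group $G$ and every prime $p$, we bound the rank of the non-projective part of the $p$-adic unit lattice of a $G$-extension of number fields in terms of the class group and the ramified places. We construct extensions which attain the bounds up to an additive constant. When $G$ is a $p$-group, we obtain bounds which are attained exactly.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, possibly $2$, let $G$ be a finite group of order divisible by $p$, and let $P$ be a Sylow $p$-subgroup of $G$. A $G$-extension is a Galois extension $F/K$ of number fields together with an isomorphism $\Gal(F/K)\cong G$. We denote by $R_{F/K}$ the set of places of $K$, finite or infinite, that ramify in $F$, and by $\Sigma_{K,p}$ and $\Sigma_{K,\infty}$ the sets of $p$-adic and of infinite places. Given a finite set $S$ of places of $K$, let $S_F$ be the set of places of $F$ above $S$, let $S_{F,f}$ consist of the finite ones, and let $\Cl_S(F)$ be the $S$-ideal class group. We set $\delta_F=1$ if $\zeta_p\in F$ and $\delta_F=0$ otherwise. Our object of study is the $\Z_p[G]$-lattice $\E_F:=\Z_p\otimes_\Z(\OO_F^\times/\mu_F)$, where $\mu_F$ is the group of roots of unity.

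For a $\Z_p[G]$-lattice $M$, let $c(G,M)$ be the total rank of the non-projective summands in its Krull-Schmidt decomposition. A bound for $c(G,\E_F)$ leaves only finitely many possibilities for $\E_F$ modulo projective summands. It also produces the free summands, or Minkowski units, which are used to construct $p$-class field towers \cite{Ozaki,HMR1,HMR2}.

Burns \cite{Burns} obtained such a bound for $S$-units when $S$ contains the ramified and the $p$-adic places. Kumon and Lim \cite{KL} then treated ordinary units. For odd $p$ and $S=R_{F/K}\cup\Sigma_{K,p}\cup\Sigma_{K,\infty}$, their main theorem is
\begin{equation}\label{KLbound}
c(G,\E_F)\le 3\cdot|G|\cdot|P|^2\cdot\Psi,\qquad \Psi:=\rk_p(\Cl_S(F(\zeta_p)))+|S_{F(\zeta_p),f}|.
\end{equation}
Finer results are known for certain cyclic extensions \cite{BLM} and for finite $p$-class field towers \cite{Ozaki,HMR1}. In the opposite direction, Kataoka and Ozaki \cite{KO} proved that, for a $p$-group $G$ of odd order, every lattice allowed by Herbrand's theorem occurs in an unramified $G$-extension up to free summands. Thus some dependence on the class group is necessary. In this work we determine the optimal dependence, for every $G$ and $p$.

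Let $\cdots\to Q_2\to Q_1\to Q_0\to\Z_p\to0$ be the minimal projective resolution over $\Z_p[G]$, and put $\beta_i:=\rk(Q_i)$. Writing $d(H)$ for the minimal number of generators of a group $H$, we have
\[
\beta_0\le|G|\quad\text{and}\quad\beta_1\le|G|\cdot d(P).
\]
If $G$ is a $p$-group, then $\beta_i=|G|\cdot\dim H^i(G,\F_p)$ and both inequalities are equalities.

\begin{thmx}\label{A}
The following claims hold for every $G$ and $p$.
\begin{itemize}
\item[(i)] Let $F/K$ be a $G$-extension. Let $S$ be a non-empty finite set of places of $K$ containing those whose ramification index is divisible by $p$. Then
\[
c(G,\E_F)\le\beta_1\cdot\big(\rk_p(\Cl_S(F))+|S_F|-1+\delta_F\big)+\beta_0-1.
\]
\item[(ii)] There is a sequence of unramified $G$-extensions $F/K$ with $\zeta_p\in K$ such that, for $S=\Sigma_{K,p}$, the number $|S_F|$ is bounded, $\rk_p(\Cl_S(F))$ tends to infinity, and the difference of the two sides in (i) is bounded.
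\end{itemize}
\end{thmx}

In the situation of \eqref{KLbound}, claim (i) gives
\[
c(G,\E_F)\le\beta_1\Psi+\beta_0-1<|G|\cdot\big(d(P)\cdot\Psi+1\big),
\]
and $d(P)\le\log_p|P|$. By claim (ii), no coefficient of $\Psi$ smaller than $\beta_1$ is possible, whatever the constant term.

Our second theorem dispenses with $S$ and identifies the contribution of each ramified place. A \emph{local type} $\tau$ is a Galois extension $L/k$ of local fields of characteristic zero together with an identification of its Galois group with a subgroup $D$ of $G$, taken up to isomorphism and conjugation in $G$. Each place $v$ of $K$ has a type $\tau_v$ in $F/K$. In \S\ref{cft} we use the units of $L$ to attach to $\tau$ an integer $\lambda(\tau)$. It satisfies $0\le\lambda(\tau)\le|G|\cdot d(I_p)$, where $I_p$ is a Sylow $p$-subgroup of the inertia group.

\begin{thmx}\label{B}
The following claims hold for every $G$ and $p$.
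\begin{itemize}
\item[(i)] Every $G$-extension $F/K$ satisfies
\[
c(G,\E_F)\le\beta_1\cdot\big(\rk_p(\Cl(F))+\delta_F\big)+\sum_{v\in R_{F/K}}\lambda(\tau_v)+\beta_2-\beta_1+\beta_0-1.
\]
\item[(ii)] Let $\tau_1,\dots,\tau_s$ $(s\ge0)$ be distinct ramified local types of $p$-power degree. There are constants $h_0$ and $C$ with the following property. For every integer $h\ge h_0$ and all non-negative multiples $n_1,\dots,n_s$ of $p|P|$, there is a $G$-extension $F/K$ with $\rk_p(\Cl(F))=h$, ramified at exactly $n_i$ places of type $\tau_i$ for each $i$ and nowhere else, for which the two sides in (i) differ by at most $C$.
\end{itemize}
\end{thmx}

Theorem \ref{B} determines, up to a bounded error, the largest value of $c(G,\E_F)$ for a given large class rank and given numbers of ramified places (Remark \ref{max}).

For $p$-groups we can remove the error. Given subgroups $I_1,\dots,I_r$ of $G$, let $\Delta$ be the kernel of the augmentation map $\Z_p[G]\oplus\bigoplus_i\Z_p[G/I_i]\to\Z_p$, and put
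\[
\rho(I_1,\dots,I_r):=\rk_p(H_1(G,\Delta)).
\]
This number is at most $\rk_p(H_2(G,\Z))+\sum_id(I_i)$, with equality if $r=0$.

\begin{thmx}\label{C}
Let $G$ be a $p$-group and $I_1,\dots,I_r$ $(r\ge0)$ a list of non-trivial subgroups. Let $h\ge0$ be an integer and $\delta\in\{0,1\}$. Consider the $G$-extensions $F/K$ with $\rk_p(\Cl(F))=h$ and $\delta_F=\delta$ which have exactly $r$ ramified places, with inertia groups conjugate to $I_1,\dots,I_r$.
\begin{itemize}
\item[(i)] All of them satisfy
\[
c(G,\E_F)\le|G|\cdot\big(d(G)\cdot(h+\delta)+\rho(I_1,\dots,I_r)+1\big)-1.
\]
\item[(ii)] If $\delta=0$ and $p$ is odd, or if $\delta=1$ and $p$ is regular (including $p=2$), then equality holds for at least one of them.
\end{itemize}
\end{thmx}

In particular, the inequalities of Theorems \ref{A} and \ref{B} are attained exactly, for every $p$-group and every class rank (Remark \ref{exact}). The case $r=h=\delta=0$ of Theorem \ref{C} follows from \cite[Thm. 2.9]{HMR1} and Ozaki's theorem \cite{Ozaki}, and the case $r=\delta=0$ can also be reached by the method of \cite{KO}. When $G$ is not a $p$-group, we do not determine the best additive constants.

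The upper bounds are proved in Section \ref{upper}. We use the same class field theory as the Tate sequence of Ritter and Weiss \cite{RW} (see also \cite{KO,Kim}), but work in a stable category. The main work lies in the constructions of Sections \ref{base} and \ref{sharp}. These build on Ozaki's idea, streamlined in \cite{HMR2}, of using Minkowski units to make base changes which preserve a $p$-class group. We need a version for arbitrary $G$ with prescribed local behaviour. We also need a first $G$-extension whose class rank is small compared with its degree, and we construct one unconditionally in \S\ref{amplesec}.

\vskip 10pt
\noindent\textbf{Notation}
\vskip 5pt
A lattice is a $\Z_p[G]$-module that is free of finite rank over $\Z_p$. We write $\rk$ for the $\Z_p$-rank and $\rk_p(M)$ for $\dim_{\F_p}M/p$. For a local field $L$, the group $U_L$ is the unit group if $L$ is non-archimedean and $L^\times$ otherwise. For a number field $F$, we put $U_w:=U_{F_w}$ and $U_F:=\prod_wU_w$, and we write $C_F$ for the id\`ele class group and $A_F$ for the $p$-part of $\Cl(F)$. Characters are continuous and, unless stated otherwise, take values in $\F_p$. A character of $C_F$ is unramified at $w$ if it vanishes on $U_w$.

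\section{Upper bounds for unit groups in general Galois extensions}\label{upper}

In this section, we prove claim (i) of each theorem. We first extend the invariant $c$ to modules which are not lattices.

\subsection{The stable category}

Put $\Lambda=\Z_p[G]$. The $\Z_p$-free $\Lambda$-modules of arbitrary rank form a Frobenius category. Its quotient $\mathcal S$ by the maps which factor through a projective module is triangulated, and the shift is the inverse of the syzygy functor $\Omega$ (cf. \cite[\S I.2]{Happel}). We write $\simeq$ for isomorphism in $\mathcal S$.

An arbitrary $\Lambda$-module $M$ functorially defines the object $\Omega^{-1}\ker(Q\to M)$ of $\mathcal S$, where $Q\to M$ is a surjection from a projective module. We denote this object by $M$ as well, and a $\Z[G]$-module is first tensored with $\Z_p$. By the horseshoe lemma, short exact sequences give triangles. Tate cohomology is defined on $\mathcal S$, and $\hat H^i(G,\Omega M)=\hat H^{i-1}(G,M)$. A $\Lambda$-module is zero in $\mathcal S$ if and only if it is cohomologically trivial, because a $\Z_p$-free cohomologically trivial module is projective (cf. \cite[Chap. IX]{SerreLF}, whose proof applies equally over $\Z_p$).

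The fibre of $f:M\to N$ is defined by a triangle $\Fib(f)\to M\to N\to$. If $f$ is a map of modules, the octahedral axiom gives a triangle
\begin{equation}\label{oct}
\Omega^2\,\mathrm{coker}(f)\longrightarrow\ker(f)\longrightarrow\Fib(f)\longrightarrow\Omega\,\mathrm{coker}(f).
\end{equation}

Two lattices are isomorphic in $\mathcal S$ exactly when their non-projective parts are isomorphic. We may therefore define $c(M)=c(G,M)$, for any object $M$, as the least rank of a lattice isomorphic to $M$ in $\mathcal S$, or $\infty$ if there is none. By the Krull-Schmidt theorem, $c(M\oplus N)=c(M)+c(N)$ when the right side is finite.

\begin{lemma}\label{alg}
The following claims are valid.
\begin{itemize}
\item[(i)] For a triangle $M'\to M\to M''\to$, we have $c(M)\le c(M')+c(M'')$.
\item[(ii)] For a lattice $M$, we have $c(\Omega M)\le(\beta_0-1)\rk(M)$ and $c(\Omega^2M)\le(\beta_1-\beta_0+1)\rk(M)$. Also $c(\Omega^3\Z_p)\le\beta_2-\beta_1+\beta_0-1$.
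\item[(iii)] For a finite $\Lambda$-module $A$, the numbers $c(A)$ and $c(\Omega A)$ are at most $\beta_0\rk_p(A)$, and the numbers $c(\Omega^{-1}A)$ and $c(\Omega^2A)$ are at most $\beta_1\rk_p(A)$.
\item[(iv)] We have $c(\Omega^2\F_p)=\beta_1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $M'$ and $M''$ are lattices, the third map of the triangle is an element of $\mathrm{Ext}^1_\Lambda(M'',M')$, and $M$ is isomorphic to the middle term of this extension. This proves (i). For (ii), tensor the resolution $Q_\bullet$ with $M$ over $\Z_p$ and count ranks.

For (iii), let $Q$ be a projective lattice and $N$ a submodule of $Q\otimes A$. The module $Q\otimes A$ is cohomologically trivial, and its reduction modulo $p$ is projective over $\F_p[G]$. Hence its projective cover has rank $\rk(Q)\rk_p(A)$ and has a projective kernel. The preimage of $N$ in this cover is a lattice isomorphic to $N$ in $\mathcal S$, so $c(N)\le\rk(Q)\rk_p(A)$. Now tensor $Q_\bullet$ and its $\Z_p$-dual $Q_\bullet^*$ with $A$. This represents $A$, $\Omega A$, $\Omega^{-1}A$ and $\Omega^2A$ by submodules of $Q_0^*\otimes A$, $Q_0\otimes A$, $Q_1^*\otimes A$ and $Q_1\otimes A$ respectively.

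For (iv), the cone of multiplication by $p$ on $Q_\bullet$ is a minimal projective resolution of $\F_p$. So $\Omega^2\F_p$ is represented by $\ker(Q_1\oplus Q_0\to Q_0)$. This lattice has rank $\beta_1$, is saturated in $Q_1\oplus Q_0$, and lies in the radical. A projective summand of it would split off $Q_1\oplus Q_0$ and lie in the radical, so it is zero.
\end{proof}

If $G$ is a $p$-group, put $\varepsilon(G,M):=\rk(M)-|G|\cdot\rk(M^G)$ for a lattice $M$. This vanishes on projective lattices. It is thus defined on all objects with finite $c$, and it is additive on triangles. By \cite[Prop. 2.2]{KL}, we have
\begin{equation}\label{formula}
c(G,M)=\varepsilon(G,M)+|G|\cdot\rk_p(\hat H^0(G,M)).
\end{equation}
For general $G$, every $M$ is a summand of $\Ind_P^GM$, so $c(G,M)\le[G:P]\cdot c(P,M)$ when $c(G,M)$ is finite. For $M=\Omega^2\F_p$, this gives the inequality $\beta_1\le|G|\cdot d(P)$ stated in the introduction.

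\subsection{Some consequences of class field theory}\label{cft}

Let $F/K$ be a $G$-extension, and let $D_w$ be the decomposition group of a place $w$ of $F$. By Tate's theorem, the fundamental class in $H^2(G,C_F)$ defines an isomorphism $\Omega^2\Z_p\simeq C_F$ (cf. \cite[\S III.1]{NSW}). In the same way $\Omega^2\Z_p\simeq F_w^\times$ over any subgroup $H$ of $D_w$. The map $F_w^\times\to C_F$ sends the local fundamental class of $H$ to the global one. Hence, for finitely many places $w_i$ and subgroups $H_i\subseteq D_{w_i}$, we have
\begin{equation}\label{tate}
\Fib\Big(\bigoplus_i\Ind_{H_i}^GF_{w_i}^\times\to C_F\Big)\simeq\Omega^2\,\Fib\Big(\bigoplus_i\Z_p[G/H_i]\to\Z_p\Big).
\end{equation}

For a local type $\tau=(L/k,D)$, we define
\[
\lambda(\tau):=c(G,\Ind_D^GU_L).
\]
Let $D_p$ be a Sylow $p$-subgroup of $D$, let $\tau_p$ be the type $(L/L^{D_p},D_p)$, and let $I_p$ be its inertia group.

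\begin{lemma}\label{local}
We have $\lambda(\tau)\le\lambda(\tau_p)\le|G|\cdot d(I_p)$. Moreover $\varepsilon(D_p,U_L)\le0$, with equality if $L$ is non-archimedean.
\end{lemma}

\begin{proof}
In the non-archimedean case, the valuation gives a triangle $U_L\to\Omega^2\Z_p\to\Z_p\to$. In the archimedean case, $U_L\simeq\Omega^2\Z_p$. This shows that $\lambda(\tau)$ is finite and proves the claim on $\varepsilon$. The first inequality holds because $\Ind_D^GU_L$ is a summand of $\Ind_{D_p}^GU_L$ in $\mathcal S$. By local class field theory, $\hat H^0(D_p,U_L)$ is the image of $I_p$ in $D_p^{\mathrm{ab}}$. So \eqref{formula} gives $c(D_p,U_L)\le|D_p|\cdot d(I_p)$, and the second inequality follows by induction to $G$.
\end{proof}

In particular, $\Ind_{D_w}^GU_w\simeq0$ when the ramification index of $w$ is prime to $p$. Tate cohomology commutes with products, so any product of such modules is zero in $\mathcal S$. Therefore
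\begin{equation}\label{U}
U_F\simeq\bigoplus_{v\in R_{F/K}}\Ind_{D_w}^GU_w\quad\text{and}\quad c(U_F)=\sum_{v\in R_{F/K}}\lambda(\tau_v),
\end{equation}
where one place $w$ is chosen above each $v$.

We put $X_F:=\Fib(U_F\to C_F)$. The map $U_F\to C_F$ has kernel $\OO_F^\times$ and cokernel $\Cl(F)$, and there is a triangle $\OO_F^\times\to\E_F\to\Omega^{-1}\mu_F\to$. Thus \eqref{oct} and Lemma \ref{alg} give
\begin{equation}\label{master}
c(\E_F)\le\beta_1\cdot(\rk_p(A_F)+\delta_F)+c(X_F).
\end{equation}

\subsection{Proofs of the upper bounds}

\begin{proof}[\textbf{Proof of Theorem \ref{A}(i)}]
Put $s=|S_F|$. The map $\prod_{w\in S_F}F_w^\times\times\prod_{w\notin S_F}U_w\to C_F$ has kernel $\OO_{F,S}^\times$ and cokernel $\Cl_S(F)$. The second product is zero in $\mathcal S$. By \eqref{tate}, the fibre is $\Omega^2$ of the lattice $\ker(\Z_p[S_F]\to\Z_p)$, which has rank $s-1$. Put $\E_{F,S}:=\Z_p\otimes(\OO_{F,S}^\times/\mu_F)$. The argument for \eqref{master} gives
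\[
c(\E_{F,S})\le\beta_1\cdot(\rk_p(\Cl_S(F))+\delta_F)+(\beta_1-\beta_0+1)(s-1).
\]
The quotient $\E_{F,S}/\E_F$ is a lattice of rank at most $s$. Hence $c(\E_F)\le c(\E_{F,S})+(\beta_0-1)s$ by Lemma \ref{alg}(i) and (ii). The two inequalities together give the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}(i)}]
Apply Lemma \ref{alg} to the triangle $\Omega^3\Z_p\to X_F\to U_F\to$, and use \eqref{U} and \eqref{master}.
\end{proof}

\begin{proposition}\label{rho}
In the situation of Theorem \ref{C}, we have $c(X_F)\le|G|\cdot(\rho(I_1,\dots,I_r)+1)-1$. Equality holds if every ramified place is finite and has residue degree one.
\end{proposition}

\begin{proof}
Choose places $w_i$ of $F$ above the ramified places, with inertia groups $I_i$. Put
\[
Y_0=U_F,\qquad Y_1=\bigoplus_i\Ind_{I_i}^GU_{w_i},\qquad Y_2=\bigoplus_i\Ind_{I_i}^GF_{w_i}^\times,
\]
and $X_j=\Fib(Y_j\to C_F)$. The natural maps $Y_0\leftarrow Y_1\to Y_2$ commute with the maps to $C_F$. They induce maps between the exact sequences
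\[
\hat H^{-1}(G,Y_j)\to\hat H^{-1}(G,C_F)\to\hat H^0(G,X_j)\to\hat H^0(G,Y_j)\to\hat H^0(G,C_F).
\]
The map $\hat H^0(I_i,U_{w_i})\to\hat H^0(I_i,F_{w_i}^\times)$ is bijective, and $\hat H^{-1}(I_i,U_{w_i})\to\hat H^{-1}(I_i,F_{w_i}^\times)$ is surjective. For finite $w_i$, this follows from $\hat H^{-1}(I_i,\Z)=0$ and total ramification, and for infinite $w_i$ it is trivial. The five lemma and \eqref{tate} now give
\[
\hat H^0(G,X_1)\cong\hat H^0(G,X_2)\cong\hat H^0(G,\Omega^2\Delta)=H_1(G,\Delta).
\]
The corestriction $\hat H^0(I_i,U_{w_i})\to\hat H^0(D_{w_i},U_{w_i})$ is surjective, since units are norms of units in an unramified extension. By the four lemma, $\hat H^0(G,X_1)$ surjects onto $\hat H^0(G,X_F)$. Finally, $\varepsilon(G,X_F)=\varepsilon(G,U_F)+|G|-1\le|G|-1$ by Lemma \ref{local}. The inequality follows from \eqref{formula}. Under the additional hypothesis, $Y_1\to Y_0$ is an isomorphism in $\mathcal S$ and $\varepsilon(G,U_F)=0$, so equality holds.
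\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{C}(i)}]
Combine \eqref{master} with Proposition \ref{rho} and $\beta_1=|G|\cdot d(G)$.
\end{proof}

\section{Base changes with controlled class groups}\label{base}

If $K'/K$ is linearly disjoint from a $G$-extension $F/K$, then $F':=FK'$ is a $G$-extension of $K'$, which we call a base change. In this section, we construct base changes for which $A_{F'}$ is known.

\subsection{Cyclic base changes of degree $p$}

For a finite set $\Sigma\supseteq\Sigma_{K,\infty}$ of places of $K$, let $V_K^\Sigma\subseteq K^\times/K^{\times p}$ be the finite group of classes whose valuations outside $\Sigma$ are divisible by $p$. We write $V_F^\Sigma$ for $V_F^{\Sigma_F}$, and we omit $\Sigma$ when it equals $\Sigma_{K,\infty}$. There is an exact sequence
\begin{equation}\label{V}
0\longrightarrow\OO_F^\times/p\longrightarrow V_F\longrightarrow A_F[p]\longrightarrow0.
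\end{equation}
We recall a standard form of the Gras-Munnier theorem \cite{GM}, which is valid for every prime $p$.

\begin{lemma}\label{GM}
Suppose we are given characters $\chi_v$ of $K_v^\times$ for $v\in\Sigma$, and characters $\theta_q$ of $U_q$ for finitely many primes $q\notin\Sigma$. They are the restrictions of a character of $C_K$ unramified at all other places if and only if
\[
\sum_v\chi_v(a)+\sum_q\theta_q(a)=0\quad\text{for all }a\in V_K^\Sigma.
\]
Here $a$ is viewed in the subgroup $U_q/p$ of $K_q^\times/p$.
\end{lemma}

\begin{proof}
The data define a character of the open subgroup $\mathcal U=\prod_{v\in\Sigma}K_v^\times\times\prod_{v\notin\Sigma}U_v$ of the id\`ele group $J_K$. It extends to the $\F_p$-vector space $J_K/K^\times J_K^p$ exactly when it vanishes on $\mathcal U\cap K^\times J_K^p$. An element $a\in K^\times$ lies in $\mathcal UJ_K^p$ exactly when its class lies in $V_K^\Sigma$.
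\end{proof}

From now on, $\Sigma$ contains $R_{F/K}\cup\Sigma_{K,\infty}$.

\begin{definition}
A family $(\chi_v)_{v\in\Sigma}$ of characters of the groups $K_v^\times$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $\chi_v\circ N_{F_w/K_v}$ vanishes on $U_w$ for all $v\in\Sigma$ and $w\,|\,v$, and
\item[(b)] $\sum_v\chi_v(a)=0$ for all $a\in K^\times\cap F^{\times p}$.
\end{itemize}
\end{definition}

The proof of the next proposition follows the strategy of \cite[Prop. 1]{Ozaki}, where the newly ramified primes are made to generate the class group. The use of generators of the augmentation ideal is taken from \cite{Ozaki,HMR2}. Note that claim (i) requires no Minkowski units.

\begin{proposition}\label{step}
Let $m$ be the minimal number of generators of the $\Lambda$-module $A_F$. Suppose that $V_F$ contains a free $\F_p[G]$-module $M$ of rank $m+2|G|$, and let $(\chi_v)_{v\in\Sigma}$ be admissible. Then there is a character of $C_K$ with components $\chi_v$ at $\Sigma$, ramified at some prime $q\nmid p\infty$ that splits completely in $F$, whose class field $K'$ has the following property.
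\begin{itemize}
\item[(i)] The norm induces an isomorphism $A_{F'}/p\cong A_F/p$.
\end{itemize}
If $M\subseteq\OO_F^\times/p$, then we may require either one of the following in place of (i).
\begin{itemize}
\item[(ii)] The norm induces an isomorphism $A_{F'}\cong A_F$.
\item[(iii)] There is an unramified character $\psi$ of $C_{K'}$, with trivial components above $\Sigma$, such that the map $(N_{F'/F},\psi\circ N_{F'/K'}):A_{F'}\to A_F\times\F_p$ is an isomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\bar\Lambda=\F_p[G]$, $\mathfrak I$ for its augmentation ideal, and $V=V_F^\Sigma$. Free $\bar\Lambda$-modules are injective. Linear forms $f$ on $V$ correspond bijectively to $G$-maps $\phi_f:V\to\bar\Lambda$, by $\phi_f(x)=\sum_gf(g^{-1}x)g$.

\vskip 5pt
\emph{Step 1: auxiliary primes.}
Let $f$ be a linear form on $V$, and fix an isomorphism $\mu_p\cong\F_p$. By Kummer theory, $f$ is an element of $\Gal(F(\zeta_p,\sqrt[p]{V})/F(\zeta_p))$. By the Chebotarev density theorem, there are infinitely many primes $\mathfrak Q$ of $F$ with the following two properties. The prime $q$ of $K$ below $\mathfrak Q$ lies outside $\Sigma\cup\Sigma_{K,p}$ and splits completely in $F(\zeta_p)$. The power residue character $\theta\ne0$ of $U_{\mathfrak Q}=U_q$ induces $f$ on $V$. We then say that $(\mathfrak Q,\theta)$ \emph{realises} $\phi_f$. In this case, $\phi_f$ is the localisation map $V\to\bigoplus_gU_{g\mathfrak Q}/p\cong\bar\Lambda$. The auxiliary primes below are always chosen above distinct primes of $K$.

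If $\zeta_p\notin F$, we can also prescribe the class of $\mathfrak Q$ in $A_F/p$. Indeed, $\Gal(F(\zeta_p)/F)$ acts on the Kummer group above through a non-trivial character and on $A_F/p$ trivially, so the corresponding extensions of $F(\zeta_p)$ are linearly disjoint. In this case we put $V^0=0$.

If $\zeta_p\in F$, let $V^0\subseteq V_F$ be the Kummer radical of the class field of $A_F/p$. Then $V^0\cong\Hom(A_F,\mu_p)$, and the class of $\mathfrak Q$ in $A_F/p$ corresponds by duality to $f|_{V^0}$. In both cases $V^0$ embeds in $\bar\Lambda^m$.

\vskip 5pt
\emph{Step 2: primes which generate the class group.}
Let $M_1\cong\bar\Lambda^m$ be a summand of $M$. We claim that there is a retraction $\phi=(\phi_1,\dots,\phi_m):V\to M_1$ which is injective on $V^0$. Let $Z$ be the socle of $V^0$, and write $Z=(Z\cap M_1)\oplus Z'$ and $\mathrm{soc}(M_1)=(Z\cap M_1)\oplus Z''$. Since $Z$ embeds in $\mathrm{soc}(M_1)$, there is an embedding $Z'\to Z''$. Together with the identity of $M_1$, it defines a map $M_1\oplus Z'\to M_1$ which is injective on $Z$. Any extension of this map to $V$ proves the claim.

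Choose $(\mathfrak Q_i,\theta_i)$ realising $\phi_i$ for $1\le i\le m$, so that the primes $g\mathfrak Q_i$ generate $A_F/p$. This is possible by Step 1 if $\zeta_p\notin F$. It is automatic if $\zeta_p\in F$, because $\phi$ is injective on $V^0$.

The module $M_2:=M\cap\ker(\phi)$ is a complement of $M_1$ in $M$, so it has a basis $(e_g,e'_g)_{g\in G}$ over $\bar\Lambda$. Since $M_2\cap V^0=0$, there is a retraction $\pi:V\to M_2$ with $\pi(V^0)=0$.

\vskip 5pt
\emph{Step 3: the global character.}
By (b), there is a linear form $z$ on $V$ whose pullback to $V_K^\Sigma$ is $\sum_v\chi_v$. For $x\in V_F$, the augmentation of $\phi_z(x)$ is
\[
\sum_{v\in\Sigma}\chi_v(N_{F/K}x)=\sum_{v\in\Sigma}\sum_{w|v}\chi_v(N_{F_w/K_v}x),
\]
which vanishes by (a). We can therefore define $\eta,\eta':M_2\to\mathfrak I$ by
\[
\eta(e_g)=g-1+\phi_z(e_g),\qquad\eta(e'_g)=\phi_z(e'_g),\qquad\eta'(e_g)=0,\qquad\eta'(e'_g)=g-1.
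\]
Both $\eta\pi$ and $\eta'\pi$ vanish on $V^G$, because $M_2^G=(\sum_gg)M_2$ and $\sum_gg$ annihilates $\mathfrak I$. Put
\[
\phi_0=\eta\pi-\phi_z-\sum_{i=1}^m\phi_i\quad\text{and}\quad\phi'=\eta'\pi.
\]
Then $(\phi',\phi_0)$ maps $M_2$ onto $\mathfrak I\times\mathfrak I$, while $\phi$ is bijective on $M_1$ and zero on $M_2$. Hence
\begin{equation}\label{codim}
\dim\mathrm{coker}\big((\phi_0,\dots,\phi_m)|_M\big)\le1\quad\text{and}\quad\dim\mathrm{coker}\big((\phi',\phi_0,\dots,\phi_m)|_M\big)\le2.
\end{equation}
Choose $(\mathfrak Q_0,\theta_0)$ realising $\phi_0$. The map $\phi_z+\sum_{i=0}^m\phi_i=\eta\pi$ vanishes on the image of $V_K^\Sigma$. By Lemma \ref{GM}, there is a character $\chi$ of $C_K$ which restricts to the $\chi_v$ and to $\theta_0,\dots,\theta_m$ and is unramified elsewhere.

\vskip 5pt
\emph{Step 4: claims (i) and (ii).}
Let $K'$ be the class field of $\chi$, and put $H=\Gal(F'/F)$. By (a), the places ramified in $F'/F$ are exactly the $t=(m+1)|G|$ primes $g\mathfrak Q_i$.

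The class field of $F'$ corresponding to the coinvariants $(A_{F'})_H$ is abelian over $F$. Its Galois group over $F$ is the direct product of $(A_{F'})_H$ and an inertia group of order $p$. By Lemma \ref{GM} for $F$ and \eqref{codim}, the characters of $C_F$ unramified outside the primes $g\mathfrak Q_i$ form a space of dimension at most $\rk_p(A_F)+1$. Hence $\rk_p((A_{F'})_H)\le\rk_p(A_F)$.

The norms of the ramified primes of $F'$ generate $A_F/p$. So the norm $(A_{F'})_H/p\to A_F/p$ is bijective, and these primes generate the $\Z_p[H]$-module $A_{F'}$ by Nakayama's lemma. They are fixed by $H$. Thus $A_{F'}=(A_{F'})_H$, and (i) follows.

Chevalley's formula (cf. \cite[Chap. 13, Lem. 4.1]{Lang}) states that
\begin{equation}\label{chev}
|A_{F'}^H|=|A_F|\cdot p^{t-1}\big/\,[\OO_F^\times:\OO_F^\times\cap N_{F'/F}F'^\times].
\end{equation}
A unit which is a norm is killed by every $\phi_i$. If $M\subseteq\OO_F^\times/p$, the index in \eqref{chev} is therefore at least $p^{t-1}$ by \eqref{codim}. The surjection $A_{F'}=A_{F'}^H\to A_F$ is then bijective, which is (ii).

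\vskip 5pt
\emph{Step 5: claim (iii).}
Choose $(\mathfrak Q',\theta')$ realising $\phi'$, such that $\mathfrak Q'$ is trivial in $A_F/p$ and the prime $q'$ below it is inert in the class field of $\chi$. The first condition can be imposed if $\zeta_p\notin F$, and it follows from $\phi'(V^0)=0$ otherwise. The second is independent of the others, because $\chi$ is ramified below $\mathfrak Q_0$ and the fields used in Step 1 are not. Since $\phi'$ vanishes on $V^G$, Lemma \ref{GM} gives a character $\chi'$ of $C_K$ which is ramified exactly at $q'$ and has trivial components at $\Sigma$.

Now let $K'$ be the class field of $\chi+\chi'$, put $H=\Gal(F'/F)$, and set
\[
\psi:=\chi\circ N_{K'/K}=-\chi'\circ N_{K'/K}.
\]
The two expressions show that $\psi$ is unramified everywhere and trivial above $\Sigma$. The map in (iii) factors through $(A_{F'})_H$. Modulo $p$, it sends the prime above $\mathfrak Q'$ to a generator of $0\times\F_p$, and it sends the other ramified primes to elements whose first coordinates generate $A_F/p$. So the images of the ramified primes generate $A_F\times\F_p$.

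Formula \eqref{chev} now holds with $t=(m+2)|G|$, and the index is at least $p^{t-2}$ by \eqref{codim}. Hence $|(A_{F'})_H|=|A_{F'}^H|\le p|A_F|$, and so $(A_{F'})_H\cong A_F\times\F_p$. As in Step 4, Nakayama's lemma shows that $H$ acts trivially on $A_{F'}$.
\end{proof}

\subsection{Ample extensions}\label{amplesec}

The upper bound of Theorem \ref{B} supplies the units needed to iterate Proposition \ref{step}.

\begin{lemma}\label{amplelem}
There is a constant $\kappa>0$, depending only on $G$ and $p$, such that if
\begin{equation}\label{ample}
[K:\Q]\ge\kappa\cdot\big(\rk_p(A_F)+|R_{F/K}|+1\big),
\end{equation}
then $\OO_F^\times/p$ contains a free $\F_p[G]$-module of rank $\rk_p(A_F)+2|G|$.
\end{lemma}

\begin{proof}
Put $y=\rk_p(A_F)+|R_{F/K}|+1$ and $u=|\Sigma_{K,\infty}|\ge[K:\Q]/2$. Let $\mathcal P$ be the projective part of $\E_F$. By the Dirichlet-Herbrand theorem and Theorem \ref{B}(i), the multiplicities of each simple module in $\Q_p\otimes\mathcal P$ and in $\Q_p[G]^u$ differ by $O(y)$. The map $K_0(\Lambda)\to K_0(\Q_p[G])$ is injective (cf. \cite[\S16.1]{SerreRep}). So the multiplicities of each indecomposable projective module in $\mathcal P$ and in $\Lambda^u$ also differ by $O(y)$. Thus $\E_F$ has a free summand of rank at least $u-O(y)$. This lifts to a summand of $\Z_p\otimes\OO_F^\times$, and the lemma follows.
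\end{proof}

We fix such a $\kappa$ and call $F/K$ \emph{ample} if \eqref{ample} holds.

\begin{proposition}\label{seed}
Let $\tau_1,\dots,\tau_s$ be ramified local types of $p$-power degree. There is an ample $G$-extension in which each $\tau_i$ occurs and all ramified places have $p$-power local degree. If $s=0$, there is an ample unramified $G$-extension whose base field contains $\zeta_p$.
\end{proposition}

\begin{proof}
\emph{Step 1: the local types.}
By weak approximation and Krasner's lemma, \'etale algebras of a common degree at finitely many places of a number field are the completions of one field extension. Choose in this way a number field $k$ having the base fields of the $\tau_i$ as completions at distinct places. If $s=0$, take $k=\Q(\zeta_p)$.

Embed $G$ in a symmetric group $S_N$, so that each $\tau_i$ defines a local \'etale algebra of degree $N$. Choose an extension of $k$ of degree $N$ with these completions, and with Frobenius elements of every cycle type at further primes. Its Galois closure $F_0$ has group $S_N$. For $K_0=F_0^G$, the extension $F_0/K_0$ has distinct places $v_i$ of type $\tau_i$.

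Next choose $K_1/K_0$ of large degree divisible by $|G|$, totally ramified at some prime unramified in $F_0$, with the following completions at $v\in R_{F_0/K_0}$. If $v$ is one of the $v_i$, take the product of $|G|$ copies of $K_{0,v}$ and of copies of $F_{0,w}$. Otherwise take a product of copies of $F_{0,w}$. The base change $F_1/K_1$ has exactly $s|G|$ ramified places, with $|G|$ of type $\tau_i$ above each $v_i$. We take the degree so large that
\begin{equation}\label{ratio}
[K_1:\Q]\ge2\kappa\cdot|R_{F_1/K_1}|.
\end{equation}
Every further base change inherits \eqref{ratio} and the condition on the local degrees.

\vskip 5pt
\emph{Step 2: the hypothesis of Proposition \ref{step}(i).}
We make a base change after which $G$ acts freely on most of $A_F/p$ and of $V_F$. Fix a prime $\ell\ne p$ and put $\Sigma=R_{F_1/K_1}\cup\Sigma_{K_1,\infty}$. Let $V_\ell$ be the analogue of $V_{F_1}^\Sigma$ for $\ell$. Let $q_1<q_2<\cdots$ be the rational primes, different from $\ell$ and not below $\Sigma$, which split completely in $F_1(\zeta_\ell,\sqrt[\ell]{V_\ell})$. By the Chebotarev density theorem, $q_j=O(j^2)$. By Lemma \ref{GM} for $\ell$, there is a character $\xi_j:C_{F_1}\to\F_\ell$ which is trivial above $\Sigma$ and ramified at exactly one prime, lying above $q_j$.

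Let $n$ be large. The implied constants below are independent of $n$. The conjugates of $\xi_1,\dots,\xi_n$ are ramified at distinct primes, so they span a module $\Xi\cong\F_\ell[G]^n$. Let $F_2$ be the class field of $\Xi$. The group $\Gamma=\Gal(F_2/F_1)$ is a free $\F_\ell[G]$-module, so $\Gal(F_2/K_1)=\Gamma\rtimes G$. With $K_2=F_2^G$, the extension $F_2/K_2$ is a base change of $F_1/K_1$. A decomposition group above $\Sigma$ meets $\Gamma$ trivially. It is conjugate under $\Gamma$ to a subgroup of $G$, because $\Gamma$ is cohomologically trivial. Hence each $\tau_i$ occurs in $F_2/K_2$.

Let $\Xi'$ be the set of elements of $\Xi$ with non-trivial stabiliser in $G$. An element $g\ne1$ fixes at most $|\Xi|^{1/2}$ elements, so $|\Xi'|\le|G|\cdot|\Xi|^{1/2}$. Let $e\in\Z[1/\ell][\Gamma]$ be the sum of the idempotents of the characters of $\Gamma$ outside $\Xi'$. It commutes with $G$. For any finite $\F_p[\Gamma\rtimes G]$-module $Y$, the module $eY$ is free over $\F_p[G]$. Indeed, after extension of scalars, $G$ permutes its $\Gamma$-eigenspaces freely.

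We now bound the $(1-e)$-parts. For $\xi\in\Xi$, let $F_\xi$ be its class field over $F_1$. This field has bounded degree, and $F_\xi/F_1$ is tame and unramified outside $q_1\cdots q_n$. So $\log|\mathrm{disc}(F_\xi)|=O(n\log n)$. A number field $L$ has at most $\zeta(2)^{[L:\Q]}x^2$ ideals of norm at most $x$, so Minkowski's bound gives $|\Cl(L)|\le2^{[L:\Q]}|\mathrm{disc}(L)|$. Hence $\rk_p(A_{F_\xi})=O(n\log n)$. Since $\ell\ne p$, the group $(1-e)A_{F_2}$ is contained in the sum of the groups $A_{F_2}^{\ker\xi}\cong A_{F_\xi}$ for $\xi\in\Xi'$. The same applies to the units. Therefore
\[
\rk_p((1-e)A_{F_2})+\dim(1-e)(\OO_{F_2}^\times/p)=O(|\Xi|^{1/2}\,n\log n)=o(|\Xi|).
\]
Put $y=\rk_p(eA_{F_2})/|G|$. As $eA_{F_2}/p$ is free, the $\Lambda$-module $A_{F_2}$ is generated by $y+o(|\Xi|)$ elements. The unit rank of $F_2$ is at least $|\Xi|/2-1$. So by \eqref{V}, the free module $eV_{F_2}$ has rank at least
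\[
y+\frac{|\Xi|}{2|G|}-o(|\Xi|).
\]
Thus $F_2/K_2$ satisfies the hypothesis of Proposition \ref{step}(i) when $n$ is large, whatever the size of $y$. We fix such an $n$.

\vskip 5pt
\emph{Step 3: increasing the degree.}
Apply Proposition \ref{step}(i) with all $\chi_v=0$. The module $A_F/p$ is unchanged, and so is $m$. The map $V_F\to V_{F'}$ is injective, because $F'/F$ is ramified at a finite prime not above $p$ and so is not generated by a $p$-th root of an element of $V_F$. Hence the hypothesis persists, and we may repeat the construction indefinitely. The ramified places split completely at each stage, so their types are preserved. The degree tends to infinity while $\rk_p(A_F)$ stays fixed. In view of \eqref{ratio}, we eventually reach an ample extension.
\end{proof}

\section{The optimality of the upper bounds}\label{sharp}

\subsection{A lower bound}

We first show that a quotient of the class group which comes from the base field, and which splits at the ramified places, makes the largest possible contribution to $c(\E_F)$.

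\begin{proposition}\label{split}
Let $B=\F_p^b$, with trivial $G$-action. Let $\psi:C_K\to B$ be an unramified homomorphism which vanishes on $K_v^\times$ for all $v\in R_{F/K}$. Suppose that $\psi\circ N_{F/K}:A_F\to B$ is surjective, with kernel $A'$. Then there is a triangle
\begin{equation}\label{splittri}
\OO_F^\times\longrightarrow X_F\oplus\Omega^2B\longrightarrow\Omega A'\longrightarrow,
\end{equation}
and we have
\begin{equation}\label{lower}
c(\E_F)\ge\beta_1b+\sum_{v\in R_{F/K}}\lambda(\tau_v)-\beta_0\cdot(\rk_p(A')+1)-\beta_1.
\end{equation}
\end{proposition}

\begin{proof}
We use Gruenberg's translation functor, as in \cite{RW,KO}. Write $I(W)$ for the augmentation ideal of $\Z[W]$. A group extension $1\to Y\to W\to G\to1$ with $Y$ abelian gives, functorially, an exact sequence of $G$-modules
\[
0\longrightarrow Y\longrightarrow T(W):=I(W)/I(Y)I(W)\longrightarrow I(G)\longrightarrow0
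\]
and a $G$-invariant map $T(W)\to I(W)/I(W)^2=W^{\mathrm{ab}}$.

Let $W$ be the relative Weil group of $F/K$, and let $W_w$ be that of $F_w/K_v$. These are the extensions of $G$ by $C_F$ and of $D_w$ by $F_w^\times$ defined by the fundamental classes. By Tate's theorem, $T(W)$ and $T(W_w)$ are cohomologically trivial. The transfer $W\to C_K$ restricts to the norm on $C_F$. There is a homomorphism $W_w\to W$ compatible with $F_w^\times\to C_F$ and $D_w\subseteq G$, and its composite with the transfer has image in $K_v^\times$ (cf. \cite[\S1]{Tate}).

Thus $\psi\circ N_{F/K}:C_F\to B$ extends to a $G$-map $T(W)\to B$. Let $T'$ be its kernel and put $C'=C_F\cap T'$. Then $T'\simeq\Omega B$. Since $C_F$ surjects onto $B$, there is an exact sequence
\[
0\longrightarrow C'\longrightarrow C_F\oplus T'\longrightarrow T(W)\longrightarrow0,
\]
and hence $C'\simeq C_F\oplus T'$.

As $\psi$ is unramified, $U_F$ maps into $C'$. For $v\in R_{F/K}$, the map $T(W_w)\to T(W)$ has image in $T'$, because $\psi(K_v^\times)=0$. So $\Ind_{D_w}^GU_w\to T'$ factors through the cohomologically trivial module $\Ind_{D_w}^GT(W_w)$. By \eqref{U}, the map $U_F\to T'$ is zero in $\mathcal S$. It follows that
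\[
\Fib(U_F\to C')\simeq X_F\oplus\Omega T'\simeq X_F\oplus\Omega^2B.
\]
The map $U_F\to C'$ has kernel $\OO_F^\times$, and its cokernel is finite with $p$-part $A'$. Now \eqref{oct} gives \eqref{splittri}.

By Lemma \ref{alg}, we deduce
\[
c(X_F)+\beta_1b\le c(\OO_F^\times)+\beta_0\rk_p(A')\le c(\E_F)+\beta_0+\beta_0\rk_p(A').
\]
We also have $c(U_F)\le c(X_F)+c(C_F)\le c(X_F)+\beta_1$. Together with \eqref{U}, this proves \eqref{lower}.
\end{proof}

\subsection{General Galois groups}

Start with an ample extension $F_*/K_*$ and a finite set of places containing the ramified and the infinite ones. In any base change, $\Sigma$ will denote the set of places above this set. A \emph{step} is a base change given by Proposition \ref{step}(ii) or (iii). A step multiplies the degree by $p$, multiplies the number of ramified places by at most $p$, and raises the class rank by at most one. It therefore preserves \eqref{ample}. By Lemma \ref{amplelem}, we can perform any number of steps of either kind, with any admissible families.

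Suppose that $F/K$ is reached by steps of which exactly $b$ are of kind (iii). Composing their characters $\psi$ with norm maps, we obtain an unramified homomorphism $C_K\to\F_p^b$ which is trivial at $\Sigma$. Proposition \ref{split} applies to it, and
\begin{equation}\label{tower}
A_F\cong A_{F_*}\times\F_p^b,\qquad A'\cong A_{F_*}.
\end{equation}

A step adds no roots of unity of $p$-power order to $F$, since $F'/F$ has prime degree and is ramified at a finite prime not above $p$. The natural isomorphism $(K^\times\cap F^{\times p})/K^{\times p}\cong H^1(G,\mu_F[p])$ therefore shows that every step satisfies
\begin{equation}\label{kummer}
K'^\times\cap F'^{\times p}=(K^\times\cap F^{\times p})\cdot K'^{\times p}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{A}(ii)}]
By Proposition \ref{seed}, there is an ample unramified $F_*/K_*$ with $\zeta_p\in K_*$. Let $\Sigma$ consist of the $p$-adic and the infinite places. Perform $b$ steps of kind (iii), taking $\chi_v$ unramified and non-zero at the $p$-adic places and zero at the infinite places. These families are admissible: since $F/K$ is unramified, all valuations of an element of $K^\times\cap F^{\times p}$ are divisible by $p$.

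The $p$-adic places are inert at each step, so $|S_F|$ is bounded independently of $b$. By \eqref{tower} and the triviality of the characters at $\Sigma$, we have $b\le\rk_p(\Cl_S(F))\le b+\rk_p(A_{F_*})$. Finally, \eqref{lower} gives $c(\E_F)\ge\beta_1b-O(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}(ii)}]
Take $F_*/K_*$ from Proposition \ref{seed} and put $h_0=\rk_p(A_{F_*})$. Write $|P|=p^a$ and $n_i=p^{a+1}n_i'$. First perform steps with all $\chi_v=0$, exactly $h-h_0$ of them of kind (iii), and enough of them that there are at least $n'_i$ places of type $\tau_i$ for each $i$. Call the result $F_1/K_1$, and mark $n_i'$ places of type $\tau_i$ for each $i$.

All remaining steps are of kind (ii). Perform one with all $\chi_v=0$. For each place $v_1\in\Sigma$ of $K_1$, the algebra $K\otimes_{K_1}K_{1,v_1}$ is now a product of $p$ copies of one $K_{1,v_1}$-algebra. Then perform $a$ further steps with the following characters. If $v$ is ramified in $F/K$ and does not lie above a marked place, let $\chi_v$ define an extension of degree $p$ inside $F_w$. This exists because $D_w$ is a non-trivial $p$-group. At the other places of $\Sigma$, let $\chi_v=0$. We make the same choices on each of the $p$ copies, so the decomposition into $p$ copies persists.

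Condition (a) is clear. By \eqref{kummer}, it suffices to check (b) on elements of $K_1^\times$. For such an element the $p$ copies contribute equally, so the sum is zero.

Each of the last $a$ steps divides the local degree of every ramified place not above a marked place by $p$. At the end, no such place remains. The marked places split completely in all $a+1$ steps, and they give exactly $n_i$ places of type $\tau_i$. By \eqref{tower} we have $\rk_p(A_F)=h$, and \eqref{lower} gives
\[
c(\E_F)\ge\beta_1(h-h_0)+\sum_in_i\lambda(\tau_i)-\beta_0(h_0+1)-\beta_1.
\]
This differs from the upper bound by an amount bounded independently of $h$ and the $n_i$.
\end{proof}

\subsection{Galois $p$-extensions}

\begin{proof}[\textbf{Proof of Theorem \ref{C}(ii)}]
\emph{Step 1: a totally ramified extension.}
If $\delta=0$, let $k=\Q(\sqrt{-p})$ for $p\ge5$ and $k=\Q(\sqrt{-1})$ for $p=3$. If $\delta=1$, let $k=\Q(\zeta_{2p})$. In each case, $k$ is totally imaginary and has a single $p$-adic place, and the completion there contains $\zeta_p$ only if $k$ does. The class number of $k$ is prime to $p$; for $\Q(\sqrt{-p})$, it is less than $p$ by Dirichlet's formula.

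Let $\mathcal G$ be the Galois group of the maximal pro-$p$ extension of $k$ unramified outside $p$. Under the conditions just listed, the formulas of Shafarevich and Koch for the generator and relation ranks show that $\mathcal G$ is a free pro-$p$ group of rank $1+[k:\Q]/2\ge2$ (cf. \cite[\S X.7]{NSW}). Since $A_k=0$, an inertia group at $p$ surjects onto $\mathcal G^{\mathrm{ab}}$, so it equals $\mathcal G$. Hence every finite subextension has a single $p$-adic place and class number prime to $p$.

The open subgroups of $\mathcal G$ are free, and their ranks grow with the index. So there are a subextension $K_0$ of large degree and a $(G\times G)$-extension $F_*/K_0$, unramified outside $p$, which is linearly disjoint from the cyclotomic $\Z_p$-extension of $K_0$. Put $F_0=F_*^{1\times G}$ and $K_*=F_*^{G\times1}$. Then $F_*/K_*$ is a base change of $F_0/K_0$. It has one ramified place, which is totally ramified, and $A_{F_*}=0$. It is ample once $[K_0:\Q]\ge2\kappa$.

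\vskip 5pt
\emph{Step 2: roots of unity.}
The $p$-part $\mu$ of $\mu_{F_*}$ lies in $K_0$, and $\rk_p(\mu)=\delta$. For $L\in\{F_0,F_*\}$, the valuation at the $p$-adic place gives an exact sequence of $\Lambda$-modules
\[
0\longrightarrow\Z_p\otimes\OO_L^\times\longrightarrow\Z_p\otimes\OO_L[1/p]^\times\longrightarrow\Z_p\longrightarrow0.
\]
The middle term is zero in $\mathcal S$, by \eqref{oct} and \eqref{tate} as in the proof of Theorem \ref{A}(i). The inclusion $F_0\subseteq F_*$ induces multiplication by $|G|$ on $\Z_p$, which is zero in $\mathcal S$. Hence $\OO_{F_0}^\times\to\OO_{F_*}^\times$ is zero in $\mathcal S$. For every $F/K$ reached from $F_*/K_*$ by steps, the inclusion $\mu\to\OO_F^\times$ factors through this map. Therefore
\begin{equation}\label{musplit}
\E_F\simeq\OO_F^\times\oplus\Omega^{-1}\mu.
\end{equation}
A finite module is represented by a lattice of finite index in a projective lattice, as in the proof of Lemma \ref{alg}(iii), so $\varepsilon(G,\Omega^{-1}\mu)=0$. Thus \eqref{formula} gives $c(\Omega^{-1}\mu)=|G|\cdot\rk_p(\Hom(G,\mu))=\beta_1\delta$.

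\vskip 5pt
\emph{Step 3: the inertia groups.}
Let $\Sigma$ consist of the $p$-adic and the infinite places. Suppose that $F_w/K_v$ is totally ramified, with a possibly trivial group $I$, at a $p$-adic place $v$. We allow three choices of $\chi_v$.
\begin{itemize}
\item The zero character replaces $v$ by $p$ places with group $I$.
\item A non-zero unramified character replaces $v$ by one place with group $I$.
\item A character with class field $F_w^{I'}$, where $[I:I']=p$, replaces $v$ by one place with group $I'$.
\end{itemize}
In each case the new local extensions are again totally ramified.

Every family of such choices is admissible. Condition (a) is clear, and (b) is empty if $\delta=0$. If $\delta=1$, then by \eqref{kummer}, whose proof also applies to $K_*/K_0$, we need only consider $a\in K_0^\times\cap F_0^{\times p}$. We show that each $\chi_v(a)$ vanishes. For unramified $\chi_v$, this holds because $v(a)$ is divisible by the ramification index $|G|$ of $K_*/K_0$. For the third choice, $\chi_v(a)$ is given by the cup product of two characters of $\Gal(F_w/K_v)$, inflated to the absolute Galois group of $K_v$. The inflation factors through the image of that group in $\mathcal G$. This image is a closed subgroup of a free pro-$p$ group, so its $H^2$ with coefficients in $\F_p$ vanishes.

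Using steps of kind (ii), we first split the $p$-adic places until there are at least $r$ of them. We then shrink $r$ of their groups to $I_1,\dots,I_r$ and the others to the trivial group, using the second choice at the places which are already correct. This is possible because each subgroup of a $p$-group is reached by a chain of subgroups of index $p$. Finally, we perform $h$ steps of kind (iii), with the second choice at every $p$-adic place.

The resulting extension $F/K$ has the required inertia groups, $\delta_F=\delta$, and $A_F\cong\F_p^h$. Here $A'=0$, so \eqref{splittri} and \eqref{musplit} give
\[
\E_F\simeq X_F\oplus(\Omega^2\F_p)^h\oplus\Omega^{-1}\mu.
\]
By Proposition \ref{rho} and Lemma \ref{alg}(iv), we conclude that
\[
c(\E_F)=|G|\cdot(\rho(I_1,\dots,I_r)+1)-1+\beta_1(h+\delta).\qedhere
\]
\end{proof}

\begin{remark}\label{exact}
Let $G$, $h$ and $\delta$ be as in Theorem \ref{C}(ii). For the list consisting of $G$ alone, $\Delta$ is free and $\rho=0$. With $S=R_{F/K}$, the extension just constructed has $|S_F|=1$ and $\rk_p(\Cl_S(F))=h$. It gives equality in Theorem \ref{A}(i). For the empty list, we have $\rho=\dim H^2(G,\F_p)-\dim H^1(G,\F_p)$, and we get equality in Theorem \ref{B}(i).
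\end{remark}

\begin{remark}\label{max}
Let $G$ be arbitrary. Let $\lambda'$ be the maximum of $\lambda(\tau)$ over the types which are not $p$-adic, and let $\lambda''$ be the maximum over the $p$-adic types. By Lemma \ref{local}, both are attained by types of $p$-power degree. Consider the $G$-extensions with $\rk_p(\Cl(F))=h$ which are ramified at no more than $t$ places not above $p$ and no more than $u$ places above $p$. By Theorem \ref{B}, for all large $h$ and all $t,u\ge0$, the maximum of $c(G,\E_F)$ over these extensions is
\[
\beta_1h+\lambda't+\lambda''u+O(1),
\]
where the error is bounded in terms of $G$ and $p$. If $G$ is a $p$-group, then \eqref{formula} and the proof of Lemma \ref{local} show that a totally ramified non-archimedean type with group $H$ has $\lambda=|G|\cdot d(H)$. The maximum is then
\[
|G|\cdot\Big(d(G)\cdot h+t+u\cdot\max_{H\subseteq G}d(H)\Big)+O(1).
\]
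\end{remark}

\begin{thebibliography}{99}

\bibitem{Burns} D. Burns, \emph{On the Galois structure of arithmetic cohomology I: compactly supported $p$-adic cohomology}, Nagoya Math. J. 239 (2020).

\bibitem{BLM} D. Burns, D. Lim and C. Maire, \emph{On the existence of Minkowski units}, arXiv:2401.00181.

\bibitem{GM} G. Gras and A. Munnier, \emph{Extensions cycliques $T$-totalement ramifi\'ees}, Publ. Math. Besan\c{c}on (1998).

\bibitem{HMR1} F. Hajir, C. Maire and R. Ramakrishna, \emph{Deficiency of $p$-class tower groups and Minkowski units}, Ann. Inst. Fourier 75 (2025), 1415--1462.

\bibitem{HMR2} F. Hajir, C. Maire and R. Ramakrishna, \emph{On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups}, Algebra Number Theory 18 (2024); arXiv:2204.08408.

\bibitem{Happel} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

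\bibitem{KO} T. Kataoka and M. Ozaki, \emph{Construction of a $p$-extension of number fields whose unit group has prescribed Galois module structure}, arXiv:2603.17395.

\bibitem{Kim} K.-S. Kim, \emph{Maximal unramified $p$-extensions with prescribed Galois groups: a quantitative refinement of Ozaki's theorem}, arXiv:2609.22766.

\bibitem{KL} A. Kumon and D. Lim, \emph{On Krull-Schmidt decompositions of unit groups of number fields}, arXiv:2403.09420.

\bibitem{Lang} S. Lang, \emph{Cyclotomic fields I and II}, Springer, 1990.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Ozaki} M. Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. 183 (2011); numbering as in arXiv:0705.2293.

\bibitem{RW} J. Ritter and A. Weiss, \emph{A Tate sequence for global units}, Compositio Math. 102 (1996), 147--178.

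\bibitem{SerreRep} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem{SerreLF} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{Tate} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

\end{thebibliography}

\end{document}
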